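\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\WW}{\mathbf{W}}
\title{\textbf{Equations and Gr\"obner Bases\\ for Concurrent Linear Spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study $n$-tuples of linear spaces in $\PP^d$, of given dimensions, whose
intersection has at least a given dimension. We determine minimal generators and a
squarefree Gr\"obner basis for the prime ideal of this variety, over any field. This
extends a theorem of Ponce, Sturmfels and Trager on concurrent lines in $\PP^3$. For
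concurrent lines in $\PP^d$, their term order requires degree $d+1$. We construct
another term order that requires degree at most five for all $d$. We also prove that
no term order avoids quartics when $d\geq 3$ and $n$ is large.
\end{abstract}

\section{Introduction}

Point correspondences in computer vision come from one incidence condition: all
viewing rays of a scene point pass through that point. Ponce, Sturmfels and Trager
based their theory of general cameras on it. Their main theorem
\cite[Theorem 3.1]{PST} describes the prime ideal of $n$ concurrent lines in complex
$\PP^3$. That ideal has $\binom{n+1}{2}$ quadrics and $10\binom n3$ cubics as minimal
generators. It has a reverse lexicographic Gr\"obner basis with squarefree leading
terms, made of $\binom{n+1}{2}$ quadrics, $12\binom n3$ cubics and $4\binom{n+1}{4}$
quartics. The proof reduces to machine computations for $n\leq 7$. Escobar and Knutson
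\cite{EK} then computed the multidegree and the $K$-class, and the ideal is a building
block for the incidence varieties in \cite{HMPS}. These works concern lines in $\PP^3$.

Our object is the variety of all tuples of linear spaces $L_1,\ldots,L_n\subset\PP^d$ with
\begin{equation}\label{eq:variety}
\operatorname{codim}L_i=k_i\qquad\text{and}\qquad
\operatorname{codim}(L_1\cap\cdots\cap L_n)\leq s ,
\end{equation}
where $1\leq k_i\leq s\leq d$ are arbitrary. Concurrent lines are the case $k_i=d-1$,
$s=d$. By duality, the family includes tuples with a small span, such as coplanar
lines. The closest general results are those of Kempf \cite{Kem} and L\H{o}rincz
\cite{Lor} on collapsing homogeneous bundles. In characteristic zero they show that
this variety is normal and Cohen--Macaulay, and they reduce its equations to those of
an ambient subspace variety.

The paper is organized as follows. Section~\ref{sec2} introduces the equations.
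In Section~\ref{sec3} we prove that they form a squarefree Gr\"obner basis of degree at
most $s+1$ (Theorem~\ref{thm:gb}), and we deduce normality and the Cohen--Macaulay
property in all characteristics. Section~\ref{sec4} gives explicit minimal generators,
indexed by pairs of tableaux (Theorem~\ref{thm:gens}). These two theorems extend
\cite[Theorem 3.1]{PST} to all parameters in \eqref{eq:variety} and all fields. For
instance, the ideal of $n$ concurrent lines in $\PP^d$ is minimally generated by
\begin{equation}\label{eq:linecount}
\binom{d+1}{4}\binom{n+1}{2}\ \text{ quadrics}\qquad\text{and}\qquad
\frac14\binom{d+2}{3}\binom{d+1}{3}\binom n3\ \text{ cubics.}
\end{equation}

For lines, the Gr\"obner basis of Section~\ref{sec3} reaches degree $d+1$, far above
the degrees in \eqref{eq:linecount}. In Section~\ref{sec5} we remove the dependence on
$d$: a different term order gives a squarefree Gr\"obner basis of degree at most five
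(Theorem~\ref{thm:five}). In $\PP^3$ it has a quarter of the quartics in \cite{PST}.
Section~\ref{sec6} shows that there is no cubic Gr\"obner basis when $d\geq3$ and $n$
is large (Theorem~\ref{thm:four}). For large $n$, the least possible degree is thus
four in $\PP^3$, and four or five in higher dimensions. We do not decide between
these last two values.

The proofs use no computer calculations. Sections~\ref{sec3} and~\ref{sec4} assume
some familiarity with Young tableaux \cite{Ful}. Sections~\ref{sec5} and~\ref{sec6} are
elementary.

\section{Shuffles and Words}\label{sec2}

We work over an algebraically closed field $\kk$ of any characteristic. Our equations
have integer coefficients, so the statements about generators and Gr\"obner bases
descend to every field.

\subsection{Shuffle Polynomials}

The space $L_i$ is the kernel of a $k_i\times(d+1)$-matrix $M_i$ with columns
$0,\ldots,d$. Its {\em dual Pl\"ucker coordinates} $q^i_\sigma$ are the maximal minors
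of $M_i$. We regard them as variables, alternating in the indices $\sigma$. Let $M$ be
the matrix with blocks $M_n,\ldots,M_1$ from top to bottom. Condition
\eqref{eq:variety} says that $M$ has rank at most $s$, and a general such matrix has
blocks of full rank. The $\mathbb{Z}^n$-graded prime ideal $I$ of our variety is
therefore the kernel of
\[
\kk[q]\ \longrightarrow\ \kk[M]\,/\,\langle\,(s+1)\text{-minors of }M\,\rangle .
\]
By the {\em Pl\"ucker quadrics} we mean the straightening relations, which minimally
generate the ideals of the $n$ Grassmannians.

Let $U=\kk^{d+1}$, with basis $e_0,\ldots,e_d$. For a set $C$ of at most $k_i$ indices,
put $Q_i/C=\sum_J q^i_{JC}\,e_J$, where $e_J$ runs over the basis of
$\bigwedge^{k_i-|C|}U$. A {\em shuffle polynomial} is a coefficient of a product
$(Q_{i_1}/C_1)\wedge\cdots\wedge(Q_{i_m}/C_m)$ of exterior degree $s+1$. The
coefficient of $e_J$ is
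\begin{equation}\label{eq:shuffle}
\sum_{J=J_1\sqcup\cdots\sqcup J_m}\operatorname{sgn}(J_1,\ldots,J_m)\,
q^{i_1}_{J_1C_1}\cdots q^{i_m}_{J_mC_m}.
\end{equation}
It is {\em multilinear} if $i_1,\ldots,i_m$ are distinct.

\begin{lemma}\label{lem:shuffle}
Every shuffle polynomial lies in $I$. It also lies in the ideal generated by the
Pl\"ucker quadrics and the multilinear shuffle polynomials.
\end{lemma}

\begin{proof}
By Laplace expansion, $Q_i/C$ evaluates to an element of the exterior algebra of the
row space of $M_i$. Hence every product of exterior degree greater than $s$ vanishes
when $M$ has rank at most $s$. The second claim follows by repeated use of the identity
\[
(Q_i/D)\wedge(Q_i/C)\ =\ \sum\pm\, q^i_{C''D}\,(Q_i/C')
\]
modulo Pl\"ucker quadrics, where $C=C'\sqcup C''$ and $|C''|+|D|=k_i$. This is the
classical formula for the meet \cite[\S3.3]{AIT}. To check it, let $v_0,\ldots,v_d$ be
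the columns of $M_i$. For a linear form $\omega$ on $\kk^{k_i}$, contracting
$\omega\wedge\det=0$ with $v_C$ gives
$\omega\wedge\det(\,\cdot\,,v_C)=\sum\pm\,\omega(v_{C''})\det(\,\cdot\,,v_{C'})$.
Iteration extends this to all alternating forms $\omega$. Now take
$\omega=\det(\,\cdot\,,v_D)$ and evaluate on the columns.
\end{proof}

\subsection{Reverse Lexicographic Orders}

Fix a total order on a set of variables. A {\em word} is a sequence of variables, and
a {\em subword} is a subsequence. A word is {\em sorted} if it is weakly increasing.
We compare words of equal length at the first position where they differ. If monomials
of equal degree are written as sorted words, this is the reverse lexicographic term
order. The next lemma is the principle behind Hodge algebras \cite{DEP}.

\begin{lemma}\label{lem:words}
Let $u=u_1\cdots u_m$ be a sorted word.
\begin{enumerate}
\item[(a)] The sum of $u$ and a linear combination of smaller words, sorted or not, is a
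polynomial with leading monomial $u$.
\item[(b)] Let $Y_1\supseteq\cdots\supseteq Y_m$ be irreducible affine varieties such that
$u_t$ is the smallest variable not vanishing on $Y_t$. Then $u$ is not the leading
monomial of a form vanishing on $Y_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because sorting never increases a word. For (b), take such a form and
delete the terms containing a variable smaller than $u_1$. The result is $u_1g$, where
$g$ has leading monomial $u_2\cdots u_m$. Since $Y_1$ is irreducible, $g$ vanishes on
$Y_1$. After $m$ steps we obtain a nonzero constant that vanishes on $Y_m$.
\end{proof}

\section{A Squarefree Gr\"obner Basis}\label{sec3}

Order the variables so that $q^i_\sigma<q^j_\tau$ for $i<j$. For fixed $i$, use any
linear extension of the componentwise order on increasing index sets. For the
resulting reverse lexicographic order, the leading terms of the Pl\"ucker quadrics are
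the products $q^i_\sigma q^i_\tau$ with $\sigma,\tau$ incomparable
\cite[Theorem 14.6]{MS}. The {\em reading sequence} of a monomial is obtained from its
sorted word by listing the indices of each factor in decreasing order.

\begin{theorem}\label{thm:gb}
The Pl\"ucker quadrics and the shuffle polynomials form a Gr\"obner basis of $I$. The
initial ideal is generated by the incomparable products $q^i_\sigma q^i_\tau$ and the
monomials whose reading sequence has a strictly decreasing subsequence of length $s+1$.
Its minimal generators are squarefree, have degree at most $s+1$, and do not depend on $\kk$.
\end{theorem}

Our proof rests on the theorem that the $(s+1)$-minors of $M$ are a Gr\"obner basis,
over any field, for a term order that selects main diagonals \cite{Stu,BCRV}. Related
descriptions of standard monomials appear in \cite{AGH} for positroid varieties and in
\cite{PSY} for matrix varieties.

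\begin{proof}
Suppose the reading sequence of a monomial has such a subsequence $J$. Keep only the
factors that meet $J$. Equal factors are adjacent, so their parts of $J$ can be taken
from a single copy. This gives a squarefree sorted divisor
$u=q^{i_1}_{\sigma_1}\cdots q^{i_m}_{\sigma_m}$ with $m\leq s+1$, and decompositions
$\sigma_t=J^0_t\sqcup C_t$ with $J^0_1>\cdots>J^0_m$ elementwise and $J=\bigcup_t J^0_t$.

Consider a nonzero term of \eqref{eq:shuffle} from another partition of $J$. Let $t$ be
minimal with $J_t\neq J^0_t$. The set $J_t^0$ consists of the largest elements still
available at step $t$. Hence $J_t\cup C_t$ is componentwise smaller than $\sigma_t$.
By Lemma~\ref{lem:words}(a), the leading monomial of \eqref{eq:shuffle} is $u$.

It remains to show that the monomials not divisible by a listed one are linearly
independent modulo $I$. Such a monomial is a tuple $(T_1,\ldots,T_n)$ of rectangular
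semistandard tableaux, whose columns are its factors. Its reading sequence is the
concatenation of their column words. In $\kk[M]$ it has the leading monomial
\begin{equation}\label{eq:diag}
\prod_{i,r}\ \prod_{a\,\in\,\text{row $r$ of }T_i}(M_i)_{ra}
\end{equation}
for a diagonal order, and this determines the tuple. Suppose that \eqref{eq:diag} is
divisible by the diagonal of an $(s+1)$-minor. Reading that diagonal upwards gives a
strictly decreasing subsequence of length $s+1$ in the concatenated row words of
$T_1,\ldots,T_n$. The row word and the column word of a tableau are Knuth equivalent,
and Knuth equivalence preserves the maximal length of a strictly decreasing subsequence
\cite[\S2.3, \S3.1]{Ful}. This contradicts the choice of the monomial. Thus the leading
term of a nontrivial linear combination is divisible by no such diagonal, and the
combination is not in $I$.
\end{proof}

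\begin{example}\rm
Let $d=s=3$ and $k_i=2$, with $01<02<03<12<13<23$. This is the order of \cite{PST},
after complementing indices and reversing the lines. Using braces for alternatives,
the minimal words whose reading sequence contains $3,2,1,0$ are
\begin{gather*}
(23,01),\quad (23,\{12,13\},\{02,03\}),\quad(\{03,13\},12,\{02,03\}),\\
(\{03,13\},\{02,12\},01),\quad(\{03,13\},02,13,\{02,03\}).
\end{gather*}
Apart from multiples of $q^i_{03}q^i_{12}$, only the middle factors of a quartic can
belong to the same line. We recover the counts $\binom{n+1}2$, $12\binom n3$ and
$4\binom n4+4\binom n3=4\binom{n+1}4$. \hfill$\diamondsuit$
\end{example}

\begin{example}\label{ex:long}\rm
Consider $n\geq d+1$ concurrent lines in $\PP^d$. Let $\sigma_j$ be the complement of
$\{j-1,j+1\}$ modulo $d+1$. The reading sequence of
$q^1_{\sigma_d}q^2_{\sigma_{d-1}}\cdots q^{d+1}_{\sigma_0}$ contains $d,\ldots,0$.
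Delete the factor $\sigma_j$ and search greedily for this subsequence. Each $\sigma_h$
with $h>j$ supplies only $h$, and no $\sigma_h$ with $h<j$ gets past $h+1$. The search
fails, so our monomial is a minimal generator of degree $d+1$. \hfill$\diamondsuit$
\end{example}

\begin{corollary}
The ring $\kk[q]/I$ is normal and Cohen--Macaulay. Every squarefree initial ideal of
$I$ is Cohen--Macaulay.
\end{corollary}

\begin{proof}
Let $R$ be the polynomial ring in the entries of matrices $X_i$ of size $k_i\times s$
and $Y$ of size $s\times(d+1)$. Let $G=\GL_s\times\prod_i\mathrm{SL}_{k_i}$. Setting
$M_i=X_iY$ embeds $\kk[q]/I$ in the normal domain $R^G$. In characteristic zero this
is an equality, by the first fundamental theorems and complete reducibility.

In general, $R$ has a good filtration, by the Cauchy filtration
\cite[III.1.4]{ABW} and the tensor product theorem \cite[II.4.21]{Jan}. The Hilbert
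function of $R^G$ is then determined by the character of $R$ \cite[II.4.16]{Jan}, so it
does not depend on $\kk$. Neither does that of $I$, by Theorem~\ref{thm:gb}. Hence
$\kk[q]/I=R^G$ always. The invariants of a connected reductive group in a polynomial
ring with a good filtration are Cohen--Macaulay, by \cite{HR} in characteristic zero
and \cite{Has} otherwise. Finally, passing to a squarefree initial ideal preserves
depth \cite{CV}.
\end{proof}

\section{Minimal Generators}\label{sec4}

By Lemma~\ref{lem:shuffle} and Theorem~\ref{thm:gb}, the ideal $I$ is generated by
Pl\"ucker quadrics and multilinear forms. We now select a minimal set of these forms.

Fix $S\subseteq\{1,\ldots,n\}$ with $m=|S|\geq2$, and put $\mathbf k=(k_i)_{i\in S}$.
Let $E$ have basis $(\varepsilon_i)_{i\in S}$, and let $\Lambda$ be the exterior power
of $U\otimes E$ of degree $\sum_{i\in S}k_i$. We identify
$\prod_{i\in S}q^i_{\sigma_i}$ with
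$\bigwedge_{i}\bigwedge_{a\in\sigma_i}e_a\otimes\varepsilon_i$. The multilinear forms
with support $S$ become the $\GL(E)$-weight space $\Lambda_{\mathbf k}$.

Let $A$ and $B$ be fillings of the same shape $\mu$. The rows $A_r$ of $A$ are subsets
of $\{0,\ldots,d\}$, and row $r$ of $B$ contains $b_{ri}$ copies of $i\in S$. Define
\[
[A|B]\ =\ \bigwedge_r\Bigl(\,\sum_{f}\ \bigwedge_{a\in A_r}e_a\otimes\varepsilon_{f(a)}\Bigr),
\]
where $f:A_r\to S$ runs over the maps that take each value $i$ exactly $b_{ri}$ times.

We call $(A,B)$ a {\em basic pair} on $S$ if it arises as follows. Choose an integer
$c\geq1$. Choose a semistandard tableau with $k_i-c$ entries $i$ for each $i\in S$,
whose first row has length exactly $s-(m-1)c$. It may be empty. Adding $c$ copies of
each $i\in S$ to its first row gives $B$. Let $A$ be any filling of the same shape
whose transpose is semistandard.

\begin{theorem}\label{thm:gens}
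The ideal $I$ is minimally generated by the Pl\"ucker quadrics and the forms $[A|B]$,
where $(A,B)$ runs over the basic pairs on all sets $S$ with $|S|\geq2$. There is a
basic pair on $S$ if and only if
\[
\sum_{i\in S}k_i>s\qquad\text{and}\qquad |S|\leq s+2-\max_{i\in S}k_i .
\]
\end{theorem}

We use the following facts from \cite[II.2.16, II.3.16, III.2.4]{ABW}, valid over any
field. Let $F_\mu\subseteq\Lambda$ be spanned by the $[A|B]$ of shape lexicographically
at least $\mu$. These spaces form an equivariant filtration with quotients
$\LL_\mu U\otimes\WW_\mu E$, and $[A|B]$ maps to $A\otimes B$. The Schur module
$\LL_\mu U$ has a basis of transposed semistandard tableaux. The Weyl module
$\WW_\mu E$ has a basis of semistandard tableaux.

The dual of $\WW_\mu E$ is the space $H_\mu$ of polynomials in a matrix $(z_{ri})$ that
have degree $\mu_r$ in row $r$ and are invariant under adding multiples of a row to
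later rows. A filling $B$ extracts the coefficient of $\prod z_{ri}^{b_{ri}}$. The
elements of $H_\mu$ have degree at most $\mu_1$ in each column. The same definition
gives $H_\nu=0$ if $\nu$ is not a partition.

\begin{proof}
Write $I_S=I\cap\Lambda_{\mathbf k}$. Let $D_i$ be spanned by the products of
$I_{S\setminus i}$ with the variables $q^i_\sigma$, and let $D=\sum_{i\in S}D_i$. We
must show that the basic pairs give a basis of $I_S/D$.

Expanding all rows but the first writes $[A|B]\in\Lambda_{\mathbf k}$ as a combination
of coefficients of products $\bigwedge_{i\in S}(Q_i/C_i)$, where factor $i$ has exterior
degree $b_{1i}$. As in Lemma~\ref{lem:shuffle}, we get
\begin{equation}\label{eq:drop}
[A|B]\in I_S\ \text{ if }\ \mu_1>s,\qquad\quad
[A|B]\in D_i\ \text{ if }\ \mu_1-b_{1i}>s .
\end{equation}
Conversely, $I_S$ is spanned by multilinear shuffle polynomials, and these are forms
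$\pm[A|B]$ of shape $(s+1,1,\ldots,1)$. So $I_S$ is filtered by the spaces
$\LL_\mu U\otimes(\WW_\mu E)_{\mathbf k}$ with $\mu_1>s$.

Fix such a $\mu$, and put $c=\mu_1-s$ and $\nu=(\mu_1-mc,\mu_2,\mu_3,\ldots)$. Let
$N\subseteq\WW_\mu E$ be spanned by the fillings with $b_{1i}<c$ for some $i$. Its
annihilator consists of the elements of $H_\mu$ divisible by $\prod_{i}z_{1i}^c$. Since
the first row of $z$ is invariant, this annihilator is
\[
N^\perp\ =\ \Bigl(\,\prod_{i\in S}z_{1i}^c\Bigr)H_\nu .
\]
Hence $\WW_\mu E/N$ is zero unless $\nu$ is a partition. In that case, deleting $c$
copies of each $i$ from the first row identifies it with $\WW_\nu E$. Together with
\eqref{eq:drop}, this shows that the basic pairs span $I_S/D$. Their number is
\begin{equation}\label{eq:count}
\sum_{c\geq1}\ \ \sum_{\nu\,:\,\nu_1=s-(m-1)c}
K_{\nu,\,\mathbf k-(c,\ldots,c)}\cdot\dim\LL_{(s+c,\nu_2,\nu_3,\ldots)}U,
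\end{equation}
where $K$ denotes the Kostka number.

We next show that $\dim I_S/D$ is at least \eqref{eq:count}. Assume first that $\kk$
has characteristic zero, so $\Lambda=\bigoplus_\mu\LL_\mu U\otimes\WW_\mu E$. Let
$G_i\subset\GL(E)$ be the general linear group on the $\varepsilon_j$ with $j\neq i$.
Our description of $I_{S\setminus i}$ shows that $D_i$ lies in the $G_i$-module
generated by the weight vectors with some coordinate $j\ne i$ larger than $s$. The space
\[
\Phi_i\ =\ \bigoplus_{\mu_1>s}(\LL_\mu U)^*\otimes z_{1i}^{\mu_1-s}H_{(s,\mu_2,\mu_3,\ldots)}
\ \subseteq\ \Lambda^*
\]
is $G_i$-stable and has degree at most $s$ in each column $j\neq i$. Therefore it
annihilates $D_i$. The part of $\bigcap_i\Phi_i$ with column degrees $\mathbf k$
annihilates $D$, restricts injectively to $I_S$, and has dimension \eqref{eq:count}.
This proves the bound in characteristic zero. In positive characteristic, $\dim I_S$ is
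unchanged by Theorem~\ref{thm:gb}. The space $D$ is spanned by the same integer vectors,
so its dimension cannot increase. The bound persists.

Finally, a semistandard tableau of given content with first row of length $h$ exists if
and only if $h$ lies between the largest multiplicity and the sum of the multiplicities.
For sufficiency, use the shape with the most rows of length $h$ and one remaining row.
For basic pairs these conditions read $(m-2)c\leq s-\max k_i$ and $s+c\leq\sum k_i$. If
they hold for some $c$ then they hold for $c=1$, and then $A$ exists because $s+1\leq d+1$.
\end{proof}

\begin{example}\rm
For concurrent lines, the first row of $A$ forces $c=1$, and $m\leq3$. The shapes are
$(d+1,d-3)$ for $m=2$ and $(d+1,d-2,d-2)$ for $m=3$, each with a unique $B$. Counting
the fillings $A$ and adding the Pl\"ucker quadrics gives \eqref{eq:linecount}. For planes
through a point in $\PP^5$, formula \eqref{eq:count} gives one quadric for each pair,
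$20+2\cdot70=160$ cubics for each triple, and $490$ quartics for each quadruple.
\hfill$\diamondsuit$
\end{example}

\section{Concurrent Lines in Higher Dimensions}\label{sec5}

We now use the primal Pl\"ucker coordinates $p^i_{ab}=-p^i_{ba}$ of lines. Up to sign,
they are the $q^i_\sigma$ with complementary indices. The concurrent lines ideal
$I_{n,d}$ consists of the polynomials that vanish under
\[
p^i=x\wedge y_i,\qquad x,y_1,\ldots,y_n\in\kk^{d+1}.
\]
We view the variable $p^i_{ab}$, with $a<b$, as an {\em arc} of {\em color} $i$ on the
vertices $0,\ldots,d$. It {\em covers} the vertices $c$ with $a<c<b$. Order the arcs
lexicographically by $(i,b,-a)$. Within one color,
\[
01<12<02<23<13<03<34<\cdots .
\]

\begin{theorem}\label{thm:five}
For all $n$ and $d$, the reverse lexicographic initial ideal of $I_{n,d}$ for this order
is generated by squarefree monomials of degree at most five.
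\end{theorem}

We shall describe the standard monomials. They extend the classical noncrossing basis
for the Grassmannian of lines \cite[\S3.7]{AIT}. Let $u=u_1\cdots u_m$ be a sorted word,
where $u_t$ has ends $a_t<b_t$. Call $u_t$ {\em marked} if $a_t$ is covered by an earlier
arc. Let $Z_t$ be the set of vertices that are covered by one of $u_1,\ldots,u_t$, or
that are smaller than the left end of a marked arc among them. Then $Z_0=\emptyset$ and
\begin{equation}\label{eq:Z}
Z_t=\begin{cases}Z_{t-1}\cup(a_t,b_t)&\text{if }a_t\notin Z_{t-1},\\
Z_{t-1}\cup[0,b_t)&\text{if }a_t\in Z_{t-1}.\end{cases}
\end{equation}
The word is {\em noncrossing} if it has no divisor $p^i_{ac}p^i_{be}$ with $a<b<c<e$. Put
\[
A_t=\{\,a_r\ :\ r\geq t,\ \ u_r\text{ has the color of }u_t,\ \ a_r<b_t\,\}.
\]
For a noncrossing word we have $\max A_t=a_t$. The position $t$ is {\em blocked} if
$A_t\cap Z_{t-1}\neq\emptyset$, and {\em free} otherwise. The word is {\em admissible}
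if it is noncrossing and $b_t\notin Z_{t-1}$ for every blocked~$t$.

We need two kinds of relations. The first are the six-term quadrics given by the
coordinates of $p^i\wedge p^j$. For the second, note that the linear form
\[
\ell^i_{abc}=p^i_{ab}X_c+p^i_{bc}X_a+p^i_{ca}X_b
\]
vanishes at $X=x$. If $\lambda=\sum\lambda_aX_a$ and $\lambda'=\sum\lambda'_bX_b$ have
coefficients in $\kk[p]$ and vanish at $X=x$, then
\begin{equation}\label{eq:pairing}
\langle\lambda,p^j,\lambda'\rangle\ :=\ \sum_{a,b}\lambda_a\,p^j_{ab}\,\lambda'_b\ \in\ I_{n,d}.
\end{equation}

\begin{lemma}\label{lem:dead}
Let $a<b$ lie in $Z_t$, and let $l$ be any color. There is a subword $v$ of
$u_1\cdots u_t$ of length at most three such that $I_{n,d}$ contains a polynomial
$v\,p^l_{ab}+\sum\pm\, v'p^l_{a'b'}$, where each $v'$ is a smaller word of the same
length as $v$.
\end{lemma}

\begin{proof}
Each $c\in Z_t$ has a {\em certificate}. This is a subword $w$ together with a linear
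form that vanishes at $x$ and equals $wX_c$ plus terms whose coefficients are smaller
words. If $f=p^i_{\gamma\delta}$ covers $c$, take $w=f$ and $\ell^i_{\gamma\delta c}$.
If $g=p^j_{\alpha\beta}$ is marked by $f=p^i_{\gamma\delta}$ and $c<\alpha$, take $w=fg$
and $f\,\ell^j_{\alpha\beta c}-\ell^i_{\gamma\delta\alpha}\,p^j_{\beta c}$. Here the term
$fp^j_{\beta c}X_\alpha$ cancels, and $p^j_{c\alpha}<g$.

Suppose first that $b<\beta$ for some arc $g=p^j_{\alpha\beta}$ of $u_1\cdots u_t$ that
is marked, say by $f=p^i_{\gamma\delta}$. The terms of
$\langle\ell^i_{\gamma\delta\alpha},p^j,\ell^l_{ab\beta}\rangle$ that begin with $f$ are
\[
f\,\bigl(g\,p^l_{ab}+p^j_{\alpha a}\,p^l_{b\beta}+p^j_{\alpha b}\,p^l_{\beta a}\bigr).
\]
All other terms begin with a smaller arc. Since $\alpha,a,b<\beta$, we can take $v=fg$.

Otherwise $b$ is covered by an arc $h$. Let $(h,\lambda')$ be this certificate of $b$,
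and let $(w,\lambda)$ be a certificate of $a$. If $h$ does not occur in $w$, let $v$ be
the subword formed by $w$ and $h$. Use $\langle\lambda,p^l,\lambda'\rangle$, with the
factors of each term interleaved as in $v$, and with $p^l$ last. If $w=h$, then $h$
covers $a$ and $b$. We take $v=h$ and use the six-term quadric containing $h\,p^l_{ab}$.
Its other terms begin with arcs nested in $h$, which are smaller. Finally, suppose that
$h$ occurs in $w=fg$. The right end of $g$ is at most $b$. So $h=f$, and $f$ covers both
ends of $g$. We take $v=fg$ and multiply the six-term quadric containing $fg$ by $p^l_{ab}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
We first show that an inadmissible sorted word has a divisor of degree at most five in
the initial ideal. Throughout we use Lemma~\ref{lem:words}(a). A crossing pair is the
leading term of the Pl\"ucker relation
\begin{equation}\label{eq:plucker}
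p_{ac}p_{be}=p_{ab}p_{ce}+p_{bc}p_{ae}\qquad(a<b<c<e).
\end{equation}
Otherwise there are $r\geq t$ such that $u_r$ and $u_t$ have the same color $l$,
$a_r\leq a_t$, and $a_r,b_t\in Z_{t-1}$. Apply Lemma~\ref{lem:dead} to this pair of
vertices of $Z_{t-1}$. If $a_r=a_t$ or $b_r=b_t$, then $p^l_{a_rb_t}$ equals $u_t$ or
$u_r$, and we get the leading monomial $vu_t$ or $vu_r$. If $a_r<a_t<b_t<b_r$, multiply
the relation by $p^l_{a_tb_r}$ and apply \eqref{eq:plucker} to its first term. That term
becomes $vu_tu_r+v\,p^l_{a_ra_t}p^l_{b_tb_r}$. The leading monomial is now $vu_tu_r$,
which has degree at most five.

Now let $u$ be admissible. We construct a chain as in Lemma~\ref{lem:words}(b). Let $i$
be the color of $u_t$. Define $Y_t$ as the closure of the set of tuples
$(x\wedge y_1,\ldots,x\wedge y_n)$ with $y_j=0$ for $j<i$ and
\[
\begin{array}{lll}
t\text{ free:}& x\text{ vanishes on }Z_t,& y_i\text{ vanishes on }[0,b_t);\\[2pt]
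t\text{ blocked:}& x\text{ vanishes on }Z_t\cup[0,b_t),& y_i\text{ vanishes on }[0,b_t)\setminus A_t.
\end{array}
\]
This variety is irreducible, and $p^i_{ab}$ vanishes on it for $a<b<b_t$. Let $c<b_t$.
If $t$ is free then $p^i_{cb_t}=x_c\,y_{ib_t}$, and $Z_t$ contains $(a_t,b_t)$ but not
$a_t$. If $t$ is blocked then $p^i_{cb_t}=-y_{ic}\,x_{b_t}$, with $b_t\notin Z_t$ and
$\max A_t=a_t$. In both cases $u_t$ is the smallest variable not vanishing on $Y_t$.

We check that $Y_{t+1}\subseteq Y_t$. Suppose that $u_{t+1}$ has a larger color than
$u_t$. Then $y_i=0$ on $Y_{t+1}$, so only the condition on $x$ matters. If $t$ is
blocked then $A_t=\{a_t\}$, so $[0,b_t)\subseteq Z_t$ by \eqref{eq:Z}. In either case
the condition follows from $Z_t\subseteq Z_{t+1}$.

Suppose that the colors agree. Then
$A_t\setminus\{a_t\}\subseteq A_{t+1}\subseteq A_t\cup[b_t,d]$. The inclusion is clear
if $t$ and $t+1$ are both free or both blocked. If only $t$ is blocked, then
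$a_t\in Z_{t-1}$. Again $[0,b_t)\subseteq Z_t$, and the inclusion follows. If only $t+1$
is blocked, take parameters $x,y_j$ for a point of $Y_{t+1}$. Write $y_i=y'+y''$ with
$y'$ supported on $A_t$ and $y''$ supported on $[b_t,d]$. Since $t$ is free,
\eqref{eq:Z} gives $A_t\cap Z_t=\emptyset$. Replacing $x$ by $x+\epsilon y'$ and $y_i$ by
$y''-\epsilon^{-1}x$ therefore gives parameters for $Y_t$. We have
\[
(x+\epsilon y')\wedge(y''-\epsilon^{-1}x)\ =\ x\wedge y_i+\epsilon\,y'\wedge y'' .
\]
Letting $\epsilon\to0$ shows that our point lies in $Y_t$.

Thus $u$ is not in the initial ideal. Repeating each $Y_t$ shows that no power of $u$
is in it either. The standard monomials are precisely the admissible words, and the
initial ideal is radical. This completes the proof.
\end{proof}

\begin{example}\label{ex:three}\rm
Let $d=3$. Here $0\in Z_t$ implies $1\in Z_t$. Hence a noncrossing word is inadmissible
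if and only if $a_t,b_t\in Z_{t-1}$ for some $t$. By \eqref{eq:Z}, the minimal such words are
\begin{gather*}
(03,12),\qquad(02,12,03,02),\\
(02,12,01),\ \ (13,02,12),\ \ (03,\{13,23\},\{01,02\}),\\
(02,13,\{01,02,12\}),\ \ (13,23,\{01,02,12\}).
\end{gather*}
In a sorted noncrossing word of this list, only the middle arcs of the quartic can
share a color. The reduced Gr\"obner basis has $\binom{n+1}2$ quadrics, $12\binom n3$
cubics and $\binom{n+1}4$ quartics. \hfill$\diamondsuit$
\end{example}

\section{Unavoidable Quartics}\label{sec6}

In view of \eqref{eq:linecount}, one might hope for a cubic Gr\"obner basis. Our last
result excludes this.

\begin{theorem}\label{thm:four}
There is an integer $n_0$ such that, for all $d\geq3$, all $n\geq n_0$ and every term
order, the initial ideal of $I_{n,d}$ has a minimal generator of degree four.
\end{theorem}

\begin{proof}
The ideal is graded by the number of occurrences of each vertex. In degrees supported
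on $\{0,1,2,3\}$ it agrees with $I_{n,3}$, so we may assume $d=3$.

In this proof the {\em letters} are the six edges on four vertices, and $\bar e$ is the
edge opposite to $e$. A word stands for a multilinear monomial, with its lines in
increasing order. Words are compared by the given term order. By Ramsey's theorem, for
large $n$ there are four lines such that the comparison of words of length two or three
does not depend on which of these lines carry them. We use only these four lines. A
letter in the same position of two words can then be cancelled.

Write $e\succ f$ if $ef>fe$. Multiplying inequalities shows that $\succ$ is a total
order. The largest rearrangement of a word is the one that decreases for $\succ$. Moreover,
\begin{equation}\label{eq:swap}
ef>e'f'\ \text{ and }\ f'e'>fe\quad\Longrightarrow\quad e\succ e' .
\end{equation}
To see this, place the first inequality on lines $1,2$ and the second on lines $2,3$,
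and multiply.

Call a word {\em leading} if it lies in the initial ideal. Its {\em weight} is its
vertex degree vector modulo $(1,1,1,1)$, so $\bar e=-e$ as weights. The number of
leading words of given length and weight does not depend on the term order, and it is
invariant under permuting the vertices. Example~\ref{ex:three} gives the following counts.
\begin{itemize}
\item There is one leading word of length two. It has weight zero.
\item In length three there are four of each weight $e$, one of weight $e+f+g$ for each
triangle $\{e,f,g\}$, and no others.
\item In length four there are at least $9$ of weight $2e$. For $e=01$, six contain
$(03,12)$ and three contain $(02,13,01)$.
\item In length four there are at least $19$ of weight $e+f$, for adjacent edges $e,f$.
For $01$ and $02$, twelve contain $(03,12)$, two more contain $(02,12,01)$, and five
contain $(02,13,01)$ or $(02,13,02)$.
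\end{itemize}
A triangle $\{e,f,g\}$ gives two trilinear relations. One is the $3\times3$-determinant,
whose terms are the rearrangements of $efg$. The other, $R(e;f,g)$, has coefficients
$\pm1$ and the terms
\[
e\bar ee,\quad ef\bar f,\ fe\bar f,\ f\bar fe,\quad eg\bar g,\ ge\bar g,\ g\bar ge .
\]
For $(e,f,g)=(01,02,12)$ it is $\langle\ell^1_{012},p^2,\ell^3_{013}\rangle$ from \eqref{eq:pairing}.

Assume that each leading word of length four has a shorter leading subword. Let
$\bar aa$ be the leading word of length two. It is the largest of the six words
$e\bar e$. Let $c\bar c$ be the smallest of the four that avoid $a$. Then
$\bar a\succ a$ and $\bar c\succ c$. Let $b$ complete the triangle $\{a,b,c\}$. The sets
$\{\bar a,b,\bar c\}$ and $\{\bar a,\bar b,c\}$ are triangles too.

\smallskip\noindent{\em Weight $2b$.}
Three leading words of weight $b$ contain $\bar aa$. The fourth is the largest term $W$
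of $R(b;a,c)$. It is not $ab\bar a$, since that would require $a\succ b\succ\bar a$.
Likewise it is not $cb\bar c$. The terms $bc\bar c$ and $c\bar cb$ are smaller than
$b\bar bb$. If $W=b\bar bb$, there would be only $6+2<9$ leading words of weight $2b$.
So $W$ is $ba\bar a$ or $a\bar ab$. Reversing the four lines, and renaming $a,c$ as
$\bar a,\bar c$, exchanges these cases. We may thus assume
\begin{equation}\label{eq:chain}
W=ba\bar a,\qquad\text{and hence}\qquad a\bar a>\bar bb>c\bar c .
\end{equation}

\smallskip\noindent{\em Weight $2\bar a$.}
Two leading words of weight $\bar a$ contain $\bar aa$. Let $W',W''$ be the other two.
Only three words of weight $2\bar a$ contain $\bar aa$, so $W'$ and $W''$ must account
for six more. Each accounts for at most three, and $a\bar a\bar a$ accounts for only
one. Hence neither is $a\bar a\bar a$, and they have no common extension of this
weight. In particular, they remain distinct after deleting $\bar a$.

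Exchange the first two lines in $R(\bar a;b,\bar c)$ and $R(\bar a;\bar b,c)$. This
gives relations with the terms
\[
\begin{array}{l}
a\bar a\bar a,\quad \bar ab\bar b,\ b\bar a\bar b,\ \bar bb\bar a,\quad
\bar a\bar cc,\ \bar c\bar ac,\ c\bar c\bar a;\\[2pt]
a\bar a\bar a,\quad \bar a\bar bb,\ \bar b\bar ab,\ b\bar b\bar a,\quad
\bar ac\bar c,\ c\bar a\bar c,\ \bar cc\bar a.
\end{array}
\]
The rows share only $a\bar a\bar a$, so we may take $W'$ and $W''$ to be their largest
terms. Let $P$ be the larger of $b\bar b$ and $\bar cc$. By \eqref{eq:chain}, the word
$W'$ arises from $P$ by inserting $\bar a$ in the first or second position, and $W''$
is $\bar a\bar bb$ or $P\bar a$. The latter has just been excluded. So
$W''=\bar a\bar bb$. Comparing it with $b\bar b\bar a$ gives $\bar a\succ b$.

\smallskip\noindent{\em Weight $\bar a+b$.}
A leading word of this weight contains $\bar aa$, $W$, $W'$, $W''$, or the largest
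rearrangement $T$ of $\bar ab\bar c$. Eight words contain $\bar aa$, one more contains
$W$, four contain $T$, and three contain $W''$. We claim that $W'$ adds at most two.

If $P=b\bar b$, then $W'$ has three extensions, and $W'b$ contains $W''$. If
$P=\bar cc$, then \eqref{eq:swap} and \eqref{eq:chain} give $\bar c\succ b$. Writing
$O$ for the larger of $\bar a\bar c$ and $\bar c\bar a$, we get $T=Ob$ and $W'=Oc$. Of
the four extensions of $W'$, the words $Obc$ and $Ocb$ contain $T$. This proves the
claim. The total is at most $8+1+4+3+2=18<19$, a contradiction.
\end{proof}

\begin{remark}\rm
The order of Section~\ref{sec5} does require quintics for $d\geq4$. For instance,
$p^1_{02}\,p^2_{24}\,p^3_{12}\,p^3_{23}\,p^3_{04}$ is inadmissible and all its proper
divisors are admissible. We leave open whether another term order attains degree four
for $d\geq4$ and all $n$.
\end{remark}

\end{document}
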